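\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The fusion kernel of $W(2,2)$]{The fusion kernel of the $W(2,2)$ vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an associativity theorem for intertwining operators among the principal series of irreducible Verma modules for $W(2,2)$, the BMS$_3$ subalgebra of the (super) Heisenberg-Virasoro vertex algebra at level zero. These modules are not $C_1$--cofinite. On an explicit interval of cross-ratios, a product of intertwining operators is an integral of iterates. The kernel is given exactly, at every central charge, by the volume, the dihedral angles and the Gram determinant of a hyperbolic tetrahedron. We determine when the product continues analytically to the whole interval $(0,1)$. We also obtain explicit structure constants which solve the crossing equation of the BMS$_3$ bootstrap with $c_W\ne0$.
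\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Virasoro field acting on a commutative family of fields gives some of the simplest non-rational vertex algebras. Three of them form a chain. The algebra $W(2,2)$ of W.\ Zhang and C.\ Dong \cite{ZD} embeds in the Heisenberg-Virasoro vertex algebra at level zero \cite{AR1}, which in turn embeds in its $N=1$ extension. Their irreducible characters were studied by G.\ Radobolja \cite{R}, by Y.\ Billig \cite{B}, and by D.\ Adamovi\'c, B.\ Jandri\'c and G.\ Radobolja \cite{AJR}, respectively. The last paper names tensor categories as a next goal.

The main result in that direction is due to Adamovi\'c, Peng, Radobolja and Yang \cite{APRY}, who proved that the $C_1$--cofinite $W(2,2)$--modules form a rigid braided tensor category. This category has only countably many simple objects. A generic irreducible highest weight module is a Verma module and lies outside it. For such modules one has no differential equations from which to deduce the convergence and associativity properties of \cite{HLZ}.

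The same problem is the basic one in the bootstrap programme for BMS$_3$ (or Galilean) field theories \cite{BGZ}, whose symmetry algebra is $W(2,2)$. There the four-point blocks have been computed in the global limit \cite{BGZ}, \cite{CHLY}, in semi-classical limits \cite{Hi}, \cite{AGMPW}, and recently to first order in $1/c_W$ \cite{Y}. To our knowledge, neither the fusion kernel nor an analogue of the structure constants of Liouville theory has been found. In the present paper we obtain both for a continuous series of modules.

\subsection*{The principal series}
We assume $c_W\neq0$ and rescale the field $W$ so that $c_W=6$. The central charge $c_L\in\C$ is arbitrary, and we put $k=(c_L-26)/6$. For $\la>0$ and $r\in\C$, let $M[\la,r]$ be the Verma module on whose highest weight vector $W(0)$ and $L(0)$ act by
\begin{equation}\label{param}
\delta=\frac{1+\la^2}{4},\qquad h=1+k\delta-i\la r .
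\end{equation}
These modules are irreducible. They correspond to imaginary $p=i\la$ in the parametrisations of \cite{AJR}, \cite{APRY}. Write $M_a=M[\la_a,r_a]$, with highest weight vector $v_a$.

The space of intertwining operators among three such modules is one-dimensional. We normalise $\Y$ by $\Y(v_2,x)v_1=N_{123}\,x^{h_3-h_1-h_2}(v_3+O(x))$, where
\begin{align}
N_{123}&=\exp\Big(k\Omega-2i\sum_{a=1}^3 r_a\frac{\pa\Omega}{\pa\la_a}\Big),\nonumber\\
\Omega(\la_1,\la_2,\la_3)&=\sum_{a=1}^3\Big(\frac{\pi\la_a}4-\int_0^{\la_a}\arg\Gamma(1+iy)\,dy\Big)\label{Omega}\\
&\qquad+\sum_{\pm,\pm}\int_0^{(\la_1\pm\la_2\pm\la_3)/2}\arg\Gamma(\tfrac12+iy)\,dy .\nonumber
\end{align}
The arguments are continuous and vanish at $y=0$. Both $\Omega$ and $N$ are symmetric.

\subsection*{Associativity}
For $w_j\in M_j$, $j=1,\dots,4$, consider the product through $M_s$ and the iterate through $M_t$:
\[
\cP(x)=\big(w_4,\Y(w_3,1)\Y(w_2,x)w_1\big),\qquad
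\cI(x)=\big(w_4,\Y(\Y(w_3,1-x)w_2,x)w_1\big).
\]
Put $l_a=\pi\la_a$, $\chi_a=\cosh l_a$, $D_{abc}=\chi_a^2+\chi_b^2+\chi_c^2+2\chi_a\chi_b\chi_c-1$, and
\[
G=\begin{pmatrix}1&-\chi_1&-\chi_s&-\chi_4\\-\chi_1&1&-\chi_2&-\chi_t\\-\chi_s&-\chi_2&1&-\chi_3\\-\chi_4&-\chi_t&-\chi_3&1\end{pmatrix}.
\]
If $\det G<0$, the six numbers $l_a$ are the edge lengths of a truncated hyperideal tetrahedron. Let $\Vol$ be its volume and $\varphi_a$ its dihedral angles. Set $\beta_j=\varphi_j$ for $j=1,\dots,4$, and $\beta_s=\varphi_s-\pi$, $\beta_t=\varphi_t-\pi$. Define
\begin{equation}\label{kernel}
\cS=\frac k\pi\Vol+\sum_a\beta_a\Big(\frac{k\la_a}2-ir_a\Big),\qquad
K=\frac{\la_t}{\la_s}\,\frac{\sinh l_s\sinh l_t}{\sqrt{-\det G}}\,\cosh\cS .
\end{equation}
If $\det G\ge0$, put $K=0$.

\begin{theorem}\label{main}
Let $M_1,\dots,M_4,M_s$ belong to the principal series.
\begin{enumerate}
\item The product converges for small $x>0$. Let $(0,x_0)\subset(0,1)$ be the largest interval to which it continues analytically. Then $x_0=1$ if and only if
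\begin{equation}\label{star}
\chi_1\chi_4+\chi_2\chi_3+\chi_s(\chi_1\chi_3+\chi_2\chi_4)-\sqrt{D_{12s}D_{34s}}\le\chi_s^2-1 .
\end{equation}
\item There is a non-empty open interval $J\subset(0,x_0)$, with right end $1$ if \eqref{star} holds, on which for all $w_1,\dots,w_4$
\begin{equation}\label{assoc}
\cP(x)=\int_0^\infty d\la_t\int_{\R}dr_t\;K\,\cI(x).
\end{equation}
\end{enumerate}
\end{theorem}

The interval $J$ is defined in Section \ref{sec-cont}. The integrals are taken in the sense of distributions in $x$. For fixed $\la_t$, the iterate is continued to its own maximal interval ending at $1$. There the inner integral is a distribution with finite support, which we extend by zero. The outer integral converges absolutely on each test function. All iterates with $K\neq0$ converge as series on a common interval $(1-\epsilon,1)$.

Condition \eqref{star} holds for large $\la_s$. It holds for all $\la_s$ if $(\la_1,\la_3)=(\la_2,\la_4)$ or $(\la_1,\la_2)=(\la_4,\la_3)$. If $(\la_1,\la_2)=(\la_3,\la_4)$, it reads $(\chi_1-\chi_2)^2\le2(\chi_s+1)$. So a product of intertwining operators among irreducible $W(2,2)$--modules can have radius of convergence smaller than $1$.

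The proof has four parts.
\begin{itemize}
\item The Heisenberg-Virasoro realisation, a contraction and a no-ghost argument express the product through the accessory parameter of a Heun equation (Theorem \ref{block}).
\item For the principal series this equation uniformises a grafted hyperbolic polygon. An energy identity shows that its conformal modulus is monotone in the grafting angle (Proposition \ref{dPhi}).
\item The Schl\"afli formula compares the two channels (Proposition \ref{cross}).
\item Fourier inversion in $r_t$ gives \eqref{assoc}.
\end{itemize}

\subsection*{A solution of the bootstrap equation}
The constants $N_{123}/\sqrt{D_{123}}$ and the measure $d\mu=\la\sinh(\pi\la)\,d\la\,dr$ on $\R_{>0}\times\R$ are crossing symmetric.

\begin{theorem}\label{boot}
For all $M_1,\dots,M_4$ in the principal series and all $w_j\in M_j$ we have, on the whole interval $0<x<1$,
\[
\int\frac{\cP(x)}{\sqrt{D_{12s}D_{34s}}}\,d\mu(\la_s,r_s)=\int\frac{\cI(x)}{\sqrt{D_{23t}D_{14t}}}\,d\mu(\la_t,r_t).
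\]
The integrals are understood as above. Both sides are real-analytic functions. For highest weight vectors they have no zeros and are given by \eqref{corr}.
\end{theorem}

\subsection*{Relation to the Virasoro algebra}
The Virasoro fusion kernel was found by B.\ Ponsot and J.\ Teschner \cite{PT}; see \cite{BGKRX} for a rigorous treatment of fusion. The volume of a tetrahedron was identified as the generating function for the change of channel by N.\ Nekrasov, A.\ Rosly and S.\ Shatashvili \cite{NRS}, and it governs the semi-classical limit of that kernel \cite{TV}. Proposition \ref{cross} is a real form of their relation. Expressions of the shape \eqref{kernel} are known as asymptotic formulas for $6j$--symbols \cite{TW}. Here the formula is exact.

The function $f$ of Section \ref{sec-block} is the classical Virasoro block of \cite{ZZ}. Its existence as a formal series is treated in \cite{BDK}, \cite{GH}, and its relation to accessory parameters is the monodromy method, applied to BMS$_3$ in \cite{Hi}. We prove what we need about it. We borrow an argument of P.\ Goddard and C.\ Thorn \cite{GT} in Lemma \ref{ghost}, and adapt the method of K.\ Scannell and M.\ Wolf \cite{SW} in Lemma \ref{energy}. The function $\Omega$ is closely related to the classical three-point action of \cite{HJ}.

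\subsection*{Future work}
We do not construct a tensor category of direct integrals, and we consider only the sphere. The supersymmetric case is also left open.

\section{Preliminaries}

\subsection{The algebra $W(2,2)$ and its realisation}
The operators $L(n)$ span a Virasoro algebra of central charge $c_L$, and
\[
[L(m),W(n)]=(m-n)W(m+n)+\delta_{m+n,0}\frac{m^3-m}{2},\qquad[W(m),W(n)]=0 .
\]
Let $V(h,\delta)$ be the Verma module of highest weight $(h,\delta)$, and write $\delta=(1-p^2)/4$. It is irreducible if $p\notin\Z\setminus\{0\}$ (cf.\ \cite{ZD}, \cite[Section 2]{APRY}), which we always assume. It is then self-contragredient, by means of the bilinear form with $(v,v)=1$ for which $L(n)$, $W(n)$ are adjoint to $L(-n)$, $W(-n)$.

The Heisenberg-Virasoro algebra at level zero, with $c_{L,\alpha}=\frac12$, has commuting generators $\alpha(n)$ with
\[
[L(m),\alpha(n)]=-n\alpha(m+n)-\delta_{m+n,0}\frac{m^2+m}2 .
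\]
The field $W(z)=-\alpha(z)^2-\pa\alpha(z)$ satisfies the relations above. The Heisenberg-Virasoro Verma module with $\alpha(0)=(1+p)/2$ contains $V(h,\delta)$ and has the same character. So the two coincide (cf.\ \cite{AR1}, \cite{AR2}), and on $V(h,\delta)$ we have
\begin{equation}\label{miura}
\begin{aligned}
W(0)&=\delta-\sum_{j\ne0}\alpha(j)\alpha(-j),\\
W(n)&=(n-p)\alpha(n)-\sum_{j\ne0,n}\alpha(j)\alpha(n-j)\qquad(n\neq0).
\end{aligned}
\end{equation}

\subsection{Intertwining operators}
The Zhu algebra of $W(2,2)$ is a polynomial ring in two variables, and the Frenkel-Zhu bimodule of a Verma module is free of rank one \cite[Section 4.1]{APRY}. By H.\ Li's theorem for generalised Verma modules \cite{Li}, the space of intertwining operators among three irreducible Verma modules $M_a=V(h_a,\delta_a)$ is one-dimensional. Let $\Y^0$ denote the operator with leading coefficient $1$.

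Define vectors $\Psi_n,\Psi'_n\in M_s$ of level $n$ by
\[
\Y^0(v_2,x)v_1=x^{h_s-h_1-h_2}\sum_{n\ge0}x^n\Psi_n,\qquad (v_4,\Y^0(v_3,1)w)=\sum_{n\ge0}(\Psi'_n,w).
\]
Let $X$ be $L$ or $W$, and let $X_a$ be the eigenvalue of $X(0)$ on $v_a$. The commutator formula gives, for $m\ge1$,
\begin{equation}\label{ward}
\begin{aligned}
X(m)\Psi_n&=(X(0)+mX_2-X_1)\Psi_{n-m},\\
X(m)\Psi'_n&=(X(0)+mX_3-X_4)\Psi'_{n-m}.
\end{aligned}
\end{equation}
Since $W(0)$ commutes with $W(-1)$, it also gives
\begin{equation}\label{W-1}
\Y^0(W(-1)^mv_2,x)v_1=x^{-m}(W(0)-\delta_1-\delta_2)^m\,\Y^0(v_2,x)v_1 .
\end{equation}

Let $\cP_m$ and $\cI_m$ be the matrix elements with $w_2=W(-1)^mv_2$ and $w_j=v_j$ for $j\neq2$.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item For any $w_1,\dots,w_4$ there are finitely many differential operators $\mathcal D_m$ over $\C[x^{\pm1},(1-x)^{-1}]$, independent of $M_s$ and $M_t$, such that $\cP=\sum\mathcal D_m\cP_m$ and $\cI=\sum\mathcal D_m\cI_m$.
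\item $\cI_m(x)$ is obtained from $(-1)^m\cP_m(1-x)$ by exchanging $M_1$ with $M_3$ and replacing $M_s$ by $M_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Products and iterates satisfy the same Ward identities, obtained by integrating $L(z)$ and $W(z)$ against rational vector fields with poles at $0,x,1,\infty$. The polar parts of such a field at the four points, and its constant terms at $0,1,\infty$, can be prescribed freely. By induction on the PBW degree, these identities reduce any matrix element to those with $w_2=L(-1)^nW(-1)^mv_2$ and $w_j=v_j$ for $j\ne2$. On $w_2$ the operator $L(-1)$ acts as $\pa_x$.

(2) Apply skew-symmetry to both operators in the iterate, and use $L(1)v_4=0$. The result is a product with $v_3,w_2,v_1$ placed at $0,x-1,-1$. Rescaling by $-1$ gives the factor $(-1)^m$ and a constant independent of $m$. The leading terms show that this constant is $1$.
\end{proof}

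\subsection{Hyperideal tetrahedra}\label{sec-tet}
A round disc in $\mathbb P^1$ corresponds to a unit spacelike vector $e\in\R^{3,1}$, and to a plane in hyperbolic space. For disjoint closed discs we have $\langle e,e'\rangle=-\cosh l$, where $l$ is the distance between the planes.

Four disjoint discs with linearly independent vectors determine a truncated hyperideal tetrahedron. Its six edges are the common perpendiculars of the planes. The dihedral angle at the edge given by $e,e'$ is the angle between the projections of the other two vectors to $\{e,e'\}^\perp$. We shall use the Schl\"afli formula and the convexity of the co-volume (cf.\ \cite[Section 4]{LY}):
\begin{equation}\label{schl}
d\Big(2\Vol+\sum_a\varphi_al_a\Big)=\sum_a\varphi_a\,dl_a,\qquad
\Big(\frac{\pa\varphi_a}{\pa l_b}\Big)\ \text{is positive definite}.
\end{equation}

\section{A formula for the product}\label{sec-block}

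In this section the $M_a$ are arbitrary irreducible Verma modules, and $\delta_s=(1-p^2)/4$. Sums over $a$ run through $1,2,3,4,s$, and $\pa_a=\pa/\pa\delta_a$. Put
\[
\cF_m=(v_4,\Y^0(v_3,1)\Y^0(W(-1)^mv_2,x)v_1),\qquad B=\sum_{n\ge0}x^n(\Psi'_n,\Psi_n),
\]
so that $\cF_0=x^{h_s-h_1-h_2}B$.

\subsection{The accessory parameter}
Consider the Heun equation $\psi''+T\psi=0$, where
\begin{equation}\label{heun}
T=\frac{\delta_1}{z^2}+\frac{\delta_2}{(z-x)^2}+\frac{\delta_3}{(z-1)^2}+\frac{\delta_4-\delta_1-\delta_2-\delta_3}{z(z-1)}+\frac{x(x-1)H}{z(z-x)(z-1)} .
\end{equation}
Put $E=\delta_1+\delta_2+xH$. For $n>0$ put $d_n=n\delta_2-\delta_1$ and $d_{-n}=n\delta_3-\delta_4$. In the annulus $|x|<|z|<1$ we have $T=\sum T_nz^{-n-2}$ with
\[
T_0=E,\qquad T_n=x^n(E+d_n),\qquad T_{-n}=E+d_{-n}\qquad(n>0).
\]
Let $x=\tau^2$. A function $\psi$ with $z\psi'/\psi=\frac{1+p}2+\sum_{n\neq0}b_n(\tau/z)^n$ is a solution if and only if
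\begin{equation}\label{ricc}
(n-p)b_n-\sum_{j\ne0,n}b_jb_{n-j}=\tau^{|n|}(E+d_n)\quad(n\ne0),\qquad E=\delta_s-\sum_{j\ne0}b_jb_{-j}.
\end{equation}

Eliminate $E$ and divide by $n-p$. The system becomes $b=\Xi(b,\tau)$, where $\Xi$ is holomorphic on $\ell^1\times\{|\tau|<1\}$ and $\Xi$, $\pa_b\Xi$ vanish at the origin. For small $\tau$ it therefore has a unique small solution $b\in\ell^1$. This solution is jointly holomorphic in $\tau$, the $\delta_j$ and $p\notin\Z\setminus\{0\}$. Iteration from $b=0$ shows that $b_n=O(\tau^{|n|})$.

The symmetry $(\tau,b_n)\mapsto(-\tau,(-1)^nb_n)$ shows that $E=\delta_s+O(x)$ is a function of $x$. We obtain a function $H(x)$, and define $f$ by
\[
\pa_xf=H,\qquad f=(\delta_s-\delta_1-\delta_2)\log x+\tilde f,\qquad\tilde f=O(x).
\]

\begin{lemma}\label{local}
We have $\sum_n x^n(\Psi'_n,W(0)^m\Psi_n)=E^mB$ and $\cF_m=H^m\cF_0$.
\end{lemma}
\begin{proof}
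Let $R$ be the completion of $\C[\tau,\mathsf b_n\ (n\neq0)]$ for the grading $\deg\tau=1$, $\deg\mathsf b_n=|n|$. Let $\mathsf b_n$ act on $M_s$ as $\alpha(n)$, and put
\[
\ell(g)=\Big(\sum_n\tau^n\Psi'_n,\ g\sum_n\tau^n\Psi_n\Big)\in\C[[\tau]].
\]
The $\alpha(n)$ commute, so a monomial of degree $d$ has $\ell(g)=O(\tau^d)$. Hence $\ell$ is defined and continuous on $R$. By \eqref{miura} and \eqref{ward}, it vanishes on the closed ideal generated by the equations $\mathsf b=\Xi(\mathsf b,\tau)$.

Each term of $\Xi$ is either independent of $\mathsf b$ or quadratic in $\mathsf b$. Repeated substitution therefore shows that $\mathsf b_n$ is congruent to an element of $\C[[\tau]]$. This element is $b_n(\tau)$, because evaluation at $b(\tau)$ kills the ideal. Thus $\ell(g)=g(b(\tau))\,B$. Now take $g=W(0)^m$ and use \eqref{W-1}.
\end{proof}

\subsection{Dependence on $c_L$ and the conformal weights}
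From now on let $p\notin\Z$. Denote by $B^*$ the value of $B$ at $c_L=26$ and $h_1=\dots=h_4=h_s=1$.

\begin{lemma}\label{contract}
We have $B=B^*\exp\big(k\tilde f+\sum_a(h_a-1-k\delta_a)\pa_a\tilde f\big)$.
\end{lemma}
\begin{proof}
Deform the Lie algebra by $[W(m),W(n)]=\varepsilon[L(m),W(n)]$. For $\varepsilon\ne0$, the fields $W/\varepsilon$ and $L-W/\varepsilon$ generate two commuting Virasoro algebras. Define $B_\varepsilon$ by the same recursion \eqref{ward}. Put $\mathbf p=(6,\delta_1,\dots,\delta_s)$ and $\mathbf q=(c_L,h_1,\dots,h_s)$. Then
\[
B_\varepsilon=\mathcal V(\mathbf p/\varepsilon)\,\mathcal V(\mathbf q-\mathbf p/\varepsilon),
\]
where $\mathcal V=1+O(x)$ is the corresponding series for the Virasoro algebra.

The recursion determines the pairings of $\Psi_n$, $\Psi'_n$ with PBW monomials as polynomials in $\varepsilon$. The Gram matrices are polynomial in $\varepsilon$ and invertible at $\varepsilon=0$. So each coefficient of $\log B_\varepsilon$ is regular at $\varepsilon=0$, and $B_0=B$.

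Let $g$ be the coefficient of $x^n$ in $\log\mathcal V$. It is a rational function. Expand it at infinity as $g=\sum_{j\le d}g_j$, with $g_j$ homogeneous of degree $j$. For generic $\mathbf p$ and all $\mathbf q$, the series
\[
\sum_{j\le d}\varepsilon^{-j}\big(g_j(\mathbf p)+(-1)^jg_j(\mathbf p-\varepsilon\mathbf q)\big)
\]
is regular at $\varepsilon=0$. After subtracting its value at $\mathbf q=0$, the leading term is $\pm\varepsilon^{1-d}\,\mathbf q\cdot\nabla g_d(\mathbf p)$. If $d\ge2$, this forces $g_d=0$. So we may take $d=1$, and the value at $\varepsilon=0$ is $\mathbf q\cdot\nabla g_1(\mathbf p)+2g_0(\mathbf p)$.

It follows that $S(\mathbf p)=\lim_{\varepsilon\to0}\varepsilon\log\mathcal V(\mathbf p/\varepsilon)$ exists and is homogeneous of degree one, and that $\log B-\mathbf q\cdot\nabla S(\mathbf p)$ is independent of $\mathbf q$.

Inserting $W(0)$ multiplies $B_\varepsilon$ by $\delta_s+\varepsilon x\pa_x\log\mathcal V(\mathbf p/\varepsilon)$. Letting $\varepsilon\to0$ and using Lemma \ref{local}, we get $E=\delta_s+x\pa_xS(\mathbf p)$, that is, $S(\mathbf p)=\tilde f$. By Euler's formula,
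\[
\mathbf q\cdot\nabla S(\mathbf p)=\frac{c_L}6\Big(\tilde f-\sum_a\delta_a\pa_a\tilde f\Big)+\sum_ah_a\pa_a\tilde f .
\]
This proves the claim for generic $\delta_a$. The general case follows by continuity of each coefficient.
\end{proof}

\subsection{The case $c_L=26$}

\begin{lemma}\label{ghost}
We have $B^*=x\,\pa_sH$.
\end{lemma}
\begin{proof}
Take $c_L=26$, $h_1=\dots=h_4=1$ and $h_s=1-n$, with $n\ge1$. By \eqref{ward}, $\Psi_n$ and $\Psi'_n$ are Virasoro singular vectors of weight $1$. We show, following \cite{GT}, that they are orthogonal.

Let $U=L(-1)M_s+L(-2)M_s$ and $Z=\C[W(-1),W(-2),\dots]v_s$. The PBW theorem gives $M_s=U\oplus Z$. The space $Z$ is stable under $L(m)$ for $m>0$, and it is isotropic at each positive level.

Put $\tilde L=L(2)+\frac32L(1)^2$. If $w$ and $w'$ have weights $0$ and $-1$, then modulo $U$
\[
L(1)L(-1)w\equiv L(1)L(-2)w'\equiv\tilde LL(-1)w\equiv0,\qquad\tilde LL(-2)w'\equiv\frac{c_L-26}2\,w'=0 .
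\]
So $L(1)$ and $\tilde L$ map the weight one part of $U$ into $U$. Hence the components $\kappa,\kappa'\in Z$ of $\Psi_n,\Psi'_n$ are again Virasoro singular. Singular vectors are orthogonal to $U$, so $(\Psi'_n,\Psi_n)=(\kappa',\kappa)=0$.

By Lemma \ref{contract}, this says that the coefficient of $x^n$ in $B^*\exp(-n\pa_s\tilde f)$ vanishes. In the coordinate $q=\exp(\pa_sf)=x+O(x^2)$ we get
\[
\Res\ q^{-n}B^*\frac{dx}x=\delta_{n,0}\qquad(n\ge0).
\]
Therefore $B^*dx/x=dq/q=\pa_sH\,dx$.
\end{proof}

The three lemmas together give:

\begin{theorem}\label{block}
If $p\notin\Z$, the series $\cF_m$ converge for small $x\neq0$, and
\[
\cF_m=H^m\,\frac{\pa H}{\pa\delta_s}\,\exp\Big(kf+\sum_a(h_a-1-k\delta_a)\frac{\pa f}{\pa\delta_a}\Big).
\]
\end{theorem}

The solution of \eqref{ricc} is also holomorphic at $p=0$. So the radius of convergence is bounded below when $p=i\la_s$ and $\la_s>0$ is bounded.

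\section{Circular polygons}

We return to the principal series. Let $0<x<1$ and $H\in\R$, and put $(z_1,z_2,z_3,z_4)=(0,x,1,\infty)$. A quotient $F$ of two independent solutions of the Heun equation defines a projective structure on the upper half-plane. We call it a \emph{polygon}, with \emph{ends} $z_j$.

The map $F$ takes the four real intervals between the ends into circles. Let $e_{41},e_{12},e_{23},e_{34}$ be the vectors of the discs lying to the right of these circles. We extend our notation by $\chi_s=-\langle e_{41},e_{23}\rangle$ and $\chi_t=-\langle e_{12},e_{34}\rangle$.

\subsection{Grafting}
Take a right-angled hyperbolic hexagon in a round disc. Call three alternate sides its \emph{cuffs}, and the other three its \emph{seams}. Near a cuff of length $l=\pi\la$ there is a coordinate $w=\xi+iy$ with the following properties:
\begin{itemize}
\item $e^w$ is a projective coordinate, and the metric is $|dw|/\cos y$;
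\item the cuff is $\{0\le\xi\le l,\ y=0\}$, and the hexagon lies in $-\frac\pi2<y\le0$.
\end{itemize}
In the $e^w$--plane, two of the seams lie on circles centred at $0$. The third lies on a circle centred on the ray $y=-\frac\pi2$. So $e^w$ is determined by the three circles.

Take hexagons with cuffs $(l_1,l_2,l_s)$ and $(l_3,l_4,l_s)$. Attach the half-strip $\{0\le\xi\le l_j,\ y\ge0\}$ to the cuff $j$, for $j=1,\dots,4$. Join the two cuffs $s$ by the rectangle $\{0\le\xi\le l_s,\ 0\le y\le\theta_s\}$, where $\theta_s\ge0$. On the flat pieces use $e^w$ as projective coordinate.

The function $\zeta=e^{iw/\la_j}$ maps a half-strip onto a punctured half-disc, and $e^w=\zeta^{-i\la_j}$. Uniformise the surface so that its ends, in order, go to $0,x,1,\infty$. By reflection, the Schwarzian derivative of the developing map is $2T$, with $T$ as in \eqref{heun} and $H$ real. We obtain a polygon $Q_s(\la_s,\theta_s)$.

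In the same way, hexagons with cuffs $(l_2,l_3,l_t)$ and $(l_4,l_1,l_t)$ give $Q_t(\la_t,\theta_t)$. At angle zero the two hexagons form a right-angled octagon, which can be cut in either way. Let $\cU$ be the union of the two families, glued along the octagons.

We use the standard deformation principle for projective structures. If the four circles of a polygon are moved slightly, the polygon moves with them in a unique way, and $x,H,F$ depend real-analytically on the circles. (Use the model half-strip at each end, deform the developing map on the compact remainder, and uniformise by \cite{AB}.)

As long as $\chi_s>1$, the circles determine the coordinates $w$ of both hexagons modulo $2\pi i$. Write $w_L,w_R$ for the two coordinates at the cuff $s$. Then $\theta_s=y_L+y_R$ is defined modulo $2\pi$, and $(\la_s,\theta_s)$ determines the circles up to a M\"obius transformation. The same holds for $t$.

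\begin{lemma}\label{gram}
If $\chi_s>1$, then
\begin{equation}\label{cosine}
\chi_t\sinh^2l_s=\chi_1\chi_4+\chi_2\chi_3+\chi_s(\chi_1\chi_3+\chi_2\chi_4)+\sqrt{D_{12s}D_{34s}}\,\cos\theta_s .
\end{equation}
If also $\chi_t>1$, then
\begin{equation}\label{sine}
\frac{\sqrt{D_{12s}D_{34s}}}{\sinh l_s}\sin\theta_s=-\frac{\sqrt{D_{23t}D_{14t}}}{\sinh l_t}\sin\theta_t ,
\end{equation}
and the square of either side is $-\det G$.
\end{lemma}
\begin{proof}
The Gram matrix of $e_{41},e_{12},e_{23},e_{34}$ is $G$. Project $e_{12}$ and $e_{34}$ to the Euclidean plane $\{e_{41},e_{23}\}^\perp$. The squared lengths of the projections are the quotients of Gram determinants $D_{12s}/\sinh^2l_s$ and $D_{34s}/\sinh^2l_s$. Their directions are those of the centres of the two circles, namely $y_L=-\frac\pi2$ and $y_L=\theta_s+\frac\pi2$.

Computing $\langle e_{12},e_{34}\rangle$ in this splitting gives \eqref{cosine}. For a fixed orientation of $\R^{3,1}$, the left side of \eqref{sine} is $\det(e_{41},e_{12},e_{23},e_{34})$. Passing from $s$ to $t$ permutes the four vectors cyclically, which changes the sign.
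\end{proof}

By \eqref{sine}, a small deformation of an octagon has $\theta_s\ge0$ or $\theta_t\ge0$. So it belongs to $\cU$, and $\cU$ is a real-analytic manifold with the circles as local coordinates.

Let $\Theta\in(0,\pi]$ be the supremum of those $\theta_s\in(0,\pi)$ for which \eqref{cosine} gives $\chi_t>1$. If $-\Theta<\theta_s<0$, the circles with parameters $(\la_s,\theta_s)$ belong to a unique $Q_t(\la_t,\theta_t)$ with $0<\theta_t<\pi$. Adding these polygons to the family $Q_s$, we get open subsets of $\cU$:
\[
\cU_s=\{\theta_s>-\Theta\}\ \supset\ \cT=\{|\theta_s|<\Theta\}.
\]
Define $\cU_t$ in the same way. It contains the same set $\cT$.

For $\nu=\pm1$, let $\cT^\nu$ be the part of $\cT$ where $\theta_s$ has sign $\nu$. If the $\la_j$ are allowed to vary, $\cT^\nu$ is connected and is a copy of the space of hyperideal tetrahedra. On it,
\begin{equation}\label{angles}
\theta_s=-\nu\beta_s,\qquad\theta_t=\nu\beta_t .
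\end{equation}

\subsection{The conformal modulus}

\begin{lemma}\label{energy}
Fix $\la_1,\dots,\la_4$. Let a dot denote the derivative along a non-zero tangent vector to $\cU$ at $Q_s(\la_s,\theta_s)$, where $\theta_s\ge0$. If $\dot x=0$, then $\dot l_s\dot\theta_s>0$. The same holds with $t$ in place of $s$.
\end{lemma}
\begin{proof}
Regard all functions as functions of $z$. On a hexagon write the hyperbolic metric as $e^\rho|dz|$, and put $\sigma=\dot\rho$. Then $\Delta\sigma=2e^{2\rho}\sigma$. On a flat piece put $g=\dot y$, using $y_L$ on the rectangle, and let $\sigma$ be the variation of $\log|dw/dz|$. There $g$ and $\sigma=\pa_yg$ are harmonic.

All these functions are even under reflection in the real axis, so they satisfy the Neumann condition. Since $\dot x=\dot\la_j=0$, the functions $g$ and $\sigma$ extend harmonically across the ends.

Near a cuff we have $\rho=\log|dw/dz|-\log\cos y$, so $\dot\rho=\pa_yg+g\tan y$. Thus $\sigma$ is continuous across the cuff, and $\pa_y\sigma$ is larger by $g$ on the side of the hexagon. Green's formula gives
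\[
\int|\nabla\sigma|^2+2\int_{\rm hexagons}e^{2\rho}\sigma^2=\sum_{\text{six cuffs}}\int\sigma g\,d\xi ,
\]
where each term on the right is computed in the coordinate of its own cuff.

The cuff $j$ contributes $-\int|\nabla g|^2$, taken over its half-strip. On the rectangle we have $\dot y_R=\dot\theta_s-g$ and $\int\sigma\,d\xi=\dot l_s$. So the two cuffs $s$ together contribute $\dot l_s\dot\theta_s-\int|\nabla g|^2$, taken over the rectangle. This remains true for $\theta_s=0$. Hence
\[
\dot l_s\dot\theta_s=\int|\nabla\sigma|^2+2\int_{\rm hexagons}e^{2\rho}\sigma^2+\int_{\rm flat}|\nabla g|^2 .
\]
If this vanishes, then $\dot\rho=0$. Since $T=\rho_{zz}-\rho_z^2$, we get $\dot H=0$. But $x$ and $H$ determine the circles, so the tangent vector is zero.
\end{proof}

\subsection{Phases}
For $j=1,\dots,4$ define the \emph{phase} $\theta^s_j$ of $Q_s$ by
\[
y=-\la_j\log|z-z_j|+\theta_j^s+o(1)\qquad(z\to z_j),
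\]
with $1/z$ in place of $z-z_4$. The phases extend analytically to $\cU_s$. We also write $\theta^s_s=\theta_s$, and define $\theta^t_a$ on $\cU_t$ in the same way.

A single hexagon with three half-strips can be uniformised with its ends at $0,1,\infty$. Its phases $\theta^0_a$ do not depend on the order of the ends.

\begin{lemma}\label{pants}
For a hexagon with cuffs $l_1,l_2,l_3$ we have $\theta^0_a=-2\,\pa\Omega/\pa\la_a$.
\end{lemma}
\begin{proof}
Place the ends $1,2,3$ at $0,1,\infty$. The equation is now hypergeometric. Let $\psi_\pm=z^{(1\pm i\la_1)/2}(1+O(z))$ be its solutions, and take $F=\psi_+/\psi_-$. At the cuff $1$ we have $e^w=\mathrm{const}/F$. By Gauss's connection formula, one fixed point of the monodromy of $F$ around $z=1$ is
\[
P=\frac{\Gamma(1+i\la_1)}{\Gamma(1-i\la_1)}\prod_\pm\frac{\Gamma\big(\frac12+\frac i2(-\la_1+\la_2\pm\la_3)\big)}{\Gamma\big(\frac12+\frac i2(\la_1+\la_2\pm\la_3)\big)} .
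\]
The two fixed points are inverse with respect to both circles at that end. So $P$ lies on the ray through the centre of the third circle, and $y\equiv\arg P-\arg F-\frac\pi2$ modulo $2\pi$. This gives
\[
\theta_1^0=-\frac\pi2+2\arg\Gamma(1+i\la_1)-\sum_{\pm,\pm}\arg\Gamma\big(\tfrac12+\tfrac i2(\la_1\pm\la_2\pm\la_3)\big)+2\pi n .
\]
By continuity the integer $n$ is constant.

To find it, take $\la_1=\la_2$. Then $z=\frac12$ is the midpoint of a seam, where $-\frac\pi2<y<0$. Also $y=\theta_1^0-\arg F$, for the branch with $\arg F=\la_1\log z+o(1)$ at $0$. As all $\la_a\to0$, we have $\arg F(\frac12)\to0$. Hence $n=0$, and the formula agrees with \eqref{Omega}.
\end{proof}

The double of $Q_s$ is obtained from the doubles of two three-ended polygons by the plumbing $\zeta_L\zeta_R=-e^{-\theta_s/\la_s}$, where $\zeta=e^{iw/\la_s}$. Let $\theta_s\to\infty$. Then $x\to0$, and $z/x$ and $z$ converge to the uniformising coordinates of the two spheres. On the annulus $\frac12\sqrt x<|z|<2\sqrt x$, the functions $z\zeta_L/x$ and $\zeta_R/z$ converge uniformly to their values at the nodes. Therefore, locally uniformly in the $\la_a$,
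\begin{equation}\label{plumb}
\begin{aligned}
\theta^s_j&=\theta_j^0+\la_j\log x+o(1)\quad(j=1,2),\qquad\theta_j^s=\theta_j^0+o(1)\quad(j=3,4),\\
\theta_s&=\theta^0_{s,L}+\theta^0_{s,R}-\la_s\log x+o(1).
\end{aligned}
\end{equation}

\begin{proposition}\label{dPhi}
On $\cU_s$ we have $\pa x/\pa\theta_s<0$. So $x,\la_1,\dots,\la_4,\la_s$ are coordinates. In them, $H$ is the analytic continuation of the function of Section \ref{sec-block}, and
\[
\Phi_s=f+\Omega(\la_1,\la_2,\la_s)+\Omega(\la_3,\la_4,\la_s)
\]
satisfies
\begin{equation}\label{form}
d\Phi_s=H\,dx-\frac12\sum_{a=1,2,3,4,s}\theta_a^s\,d\la_a .
\end{equation}
\end{proposition}
\begin{proof}
Consider the tangent vector $\pa/\pa\theta_s$. If $\theta_s\ge0$, it has $\dot l_s=0$. If $\theta_s<0$, the polygon is $Q_t$ with $\theta_t=\pi-\varphi_t$. Then $\dot l_t\ne0$ by \eqref{cosine}, and $\dot l_t\dot\theta_t<0$ by \eqref{schl}. In both cases Lemma \ref{energy} gives $\dot x\ne0$. The sign follows from \eqref{plumb}.

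For large $\theta_s$, consider the solution $\psi=\zeta_R^{(1+i\la_s)/2}(d\zeta_R/dz)^{-1/2}$. On the annulus above, $z\psi'/\psi$ has constant term $(1+i\la_s)/2$ and tends uniformly to that value. So it gives the small solution of \eqref{ricc} with $p=i\la_s$. This identifies $H$.

By analyticity, it suffices to prove \eqref{form} for $\theta_s>0$. Put $\eta_a=-\pa_x\theta_a^s/\la_a$. Fix the $\la_a$, and normalise $F$ so that the three circles of the left hexagon do not depend on $x$. The vector field $u_L=\pa_xF/\pa_zF$ is real on three of the four intervals. By reflection it extends to $\C\setminus[1,\infty)$. Near the ends $1$ and $2$ it equals $\pa_x\zeta/\pa_z\zeta$, so
\[
u_L=\eta_1z+O(z^2),\qquad u_L=-1+\eta_2(z-x)+O((z-x)^2).
\]
The right hexagon similarly gives a vector field $u_R$ on $\mathbb P^1\setminus[0,x]$. It vanishes at $1$ and $\infty$, with linear terms $\eta_3$ and $\eta_4$. Differentiating the plumbing relation, we find
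\[
u_R-u_L=\eta_sv,\qquad v=(\pa_z\log\zeta_R)^{-1}.
\]

Now let a dot denote a variation of the $\la_a$ at fixed $x$. Integrate counterclockwise around the neck, with the measure $dz/2\pi i$. Taking residues on either side gives
\[
\oint u_L\dot T=\eta_1\dot\delta_1+\eta_2\dot\delta_2-\dot H,\qquad\oint u_R\dot T=-\eta_3\dot\delta_3-\eta_4\dot\delta_4 .
\]
To compute $\oint v\dot T$, take $F=\zeta_R^{i\la_s}$ and $u=\dot F/F'$. Then $\dot T=\frac12u'''+2Tu'+T'u$, and $v$ solves the homogeneous equation. So $v\dot T$ is the derivative of
\[
\{v,u\}=\tfrac12(vu''-v'u'+v''u)+2Tuv .
\]
Around the neck, $u$ increases by $2\pi i(\dot\la_s/\la_s)v$. Since $\{v,v\}=\la_s^2/2$, we get $\oint v\dot T=\dot\delta_s$.

Combining the three integrals, we obtain $\dot H=\sum_a\eta_a\dot\delta_a$, that is,
\begin{equation}\label{maxwell}
\frac{\pa H}{\pa\la_a}=-\frac12\,\pa_x\theta_a^s .
\end{equation}
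Hence $\pa\Phi_s/\pa\la_a+\frac12\theta^s_a$ is independent of $x$. It tends to $0$ as $x\to0$, by \eqref{plumb} and Lemma \ref{pants}.
\end{proof}

\section{Analytic continuation of the product}\label{sec-cont}

By \eqref{param} we have $(h_a-1-k\delta_a)\pa/\pa\delta_a=-2ir_a\,\pa/\pa\la_a$. Multiply the formula of Theorem \ref{block} by $N_{12s}N_{34s}$, and use \eqref{form} and \eqref{maxwell}. The result is
\begin{equation}\label{P}
\cP_m=\frac{|\pa_x\theta_s|}{\la_s}\,H^me^{\cE_s},\qquad\cE_s=k\Phi_s+i\sum_{j=1}^4r_j\theta_j^s+ir_s\theta_s .
\end{equation}
The right side is evaluated along the curve in $\cU_s$ with the given $\la_s$.

The reflection $z\mapsto1-\bar z$ exchanges $Q_s$ with $Q_t$ and the end $1$ with the end $3$. It takes $(x,H)$ to $(1-x,-H)$. It turns $\Phi_s$ into a function $\Phi_t$ on $\cU_t$, which satisfies \eqref{form} with $t$ in place of $s$. By Lemma \ref{reduce}(2),
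\begin{equation}\label{I}
\cI_m=\frac{|\pa_x\theta_t|}{\la_t}\,H^me^{\cE_t},\qquad\cE_t=k\Phi_t+i\sum_{j=1}^4r_j\theta_j^t+ir_t\theta_t .
\end{equation}

For fixed $\la_1,\dots,\la_4,\la_s$ we define
\[
J=\{x(\theta_s):|\theta_s|<\Theta\}.
\]

\begin{proposition}\label{cont}
If \eqref{star} holds, then $x_0=1$ and $J$ has right end $1$. Otherwise $x_0<1$, and $\cP_0$ is unbounded as $x\to x_0$. In both cases $x_0$ depends only on the $\la_a$, formula \eqref{P} continues to $(0,x_0)$, and $\theta_s$ is a coordinate there.
\end{proposition}
\begin{proof}
Condition \eqref{star} says that \eqref{cosine} gives $\chi_t\le1$ at $\theta_s=\pi$. Assume this, and let $\theta_s$ decrease from $0$ to $-\Theta$. Then $l_t$ decreases to $0$, while $\theta_t$ increases by \eqref{schl}. The double of the rectangle in $Q_t$ is an annulus of modulus $\theta_t/2l_t\to\infty$. It separates $\{x,1\}$ from $\{0,\infty\}$, so $x\to1$.

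Assume now that \eqref{star} fails. Then $\chi_t>1$ for all real $\theta_s$, and $\la_t$ is a non-constant $2\pi$--periodic function of $\theta_s$. Lift $\theta_t$ continuously, with $\theta_t=0$ at $\theta_s=0$. By \eqref{sine}, $\sin\theta_t$ and $\sin\theta_s$ have opposite signs. Moreover $\theta_t\in2\pi\Z$ exactly when the circles are those of an octagon, that is, when $\theta_s\in2\pi\Z$. Hence $\theta_t=\pi n$ at $\theta_s=-\pi n$, and $\theta_t>0$ for $\theta_s<0$. So the polygons $Q_t(\la_t,\theta_t)$ continue our curve analytically to all negative $\theta_s$.

By \eqref{plumb} for the channel $t$, as $\theta_s\to-\infty$ we have
\[
-\log(1-x)=\theta_t/\la_t+O(1).
\]
At $\theta_s=-\pi n$ the value of $\la_t$ alternates between two different numbers. So $x$ is not monotone. Let $\theta^*$ be the largest zero of $dx/d\theta_s$.

The functions $H$ and $\theta_j^s$ are analytic along the whole curve, and so is $\Phi_s$, since $d\Phi_s=H\,dx$. Therefore \eqref{P} continues up to $x(\theta^*)<1$. There $|\pa_x\theta_s|\to\infty$, while $e^{\cE_s}$ has a non-zero limit. So $x_0=x(\theta^*)$.
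\end{proof}

Together with Lemma \ref{reduce}(1), this proves Theorem \ref{main}(1).

\section{Associativity}

\begin{proposition}\label{cross}
On $\cT^\nu$ we have
\[
\theta_j^s-\theta_j^t=-\nu\varphi_j,\qquad\Phi_s-\Phi_t=\nu\Big(\frac{\Vol}\pi+\frac12\sum_a\beta_a\la_a\Big).
\]
Consequently $\cE_s=\cE_t+\nu\cS$. On the octagons, $\cE_s=\cE_t$.
\end{proposition}
\begin{proof}
At the end $j$, the two channels measure $y$ from the centres of the two circles which do not meet that end. So $\theta^s_j-\theta^t_j\equiv\pm\varphi_j$ modulo $2\pi$. On the octagons this difference is zero. As $\cT^\nu$ is connected and $0<\varphi_j<\pi$, the difference equals $\nu_j\varphi_j$, with a constant sign $\nu_j$.

Subtract the formulas \eqref{form} for the two channels, and use \eqref{angles}:
\begin{equation}\label{diff}
2\pi\,d(\Phi_s-\Phi_t)=\nu\beta_s\,dl_s+\nu\beta_t\,dl_t-\sum_{j=1}^4\nu_j\varphi_j\,dl_j .
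\end{equation}
By \eqref{schl}, the form $\sum_a\beta_a\,dl_a$ is closed. Hence $\sum_j(\nu_j+\nu)\varphi_j\,dl_j$ is closed, and so $(\nu_j+\nu)\,\pa\varphi_j/\pa l_s=0$. A tetrahedron close to an octagon is flattened by increasing $l_s$ alone, and then $\varphi_j\to0$. Thus $\varphi_j$ depends on $l_s$, and $\nu_j=-\nu$.

The right side of \eqref{diff} is now $\nu\,d(2\Vol+\sum_a\beta_al_a)$. This proves the second formula up to an additive constant. At an octagon, $\Vol$ and all $\beta_a$ tend to zero. An octagon with $\la_1=\la_3$ and $\la_s=\la_t$ is fixed by the reflection $z\mapsto1-\bar z$, so there $\Phi_s=\Phi_t$. Hence the constant is zero.

The remaining claims follow from \eqref{kernel}, \eqref{angles} and continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Differential operators commute with distributional integrals. By Lemma \ref{reduce}(1), it is therefore enough to treat $\cP_m$ and $\cI_m$.

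Fix $\la_t$ with $\det G<0$. For each sign $\nu$ there is exactly one polygon $Q^\nu\in\cT^\nu$ with the six given lengths. Let $x^\nu$ be its modulus. This polygon lies on the curves of both \eqref{P} and \eqref{I}.

The iterate depends on $r_t$ only through $e^{ir_t\theta_t(x)}$. By \eqref{angles}, the factor $e^{\nu\cS}$ depends on $r_t$ only through $e^{-ir_t\theta_t(x^\nu)}$. By Proposition \ref{cont}, $\theta_t$ is a coordinate on the maximal interval of the iterate. Fourier inversion and Proposition \ref{cross} give
\[
\int_\R e^{\nu\cS}\,\cI_m(x)\,dr_t=\frac{2\pi}{\la_t}\,\big(H^me^{\cE_s}\big)(Q^\nu)\;\delta(x-x^\nu).
\]
Hence
\[
\int_\R K\,\cI_m(x)\,dr_t=\frac{\pi\sinh l_s\sinh l_t}{\la_s\sqrt{-\det G}}\sum_{\nu=\pm1}\big(H^me^{\cE_s}\big)(Q^\nu)\;\delta(x-x^\nu).
\]

Now let $\la_t$ vary. Then $Q^{+}$ runs once through $0<\theta_s<\Theta$, and $Q^-$ runs once through $-\Theta<\theta_s<0$. Differentiating \eqref{cosine} and using Lemma \ref{gram}, we find
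\[
|d\theta_s|=\frac{\pi\sinh l_s\sinh l_t}{\sqrt{-\det G}}\,|d\la_t| .
\]
So the right side of \eqref{assoc}, applied to a test function $\phi$ on $J$, equals
\[
\frac1{\la_s}\int_{-\Theta}^{\Theta}H^me^{\cE_s}\,\phi(x(\theta_s))\,d\theta_s .
\]
The integrand is continuous and compactly supported, which gives absolute convergence. By \eqref{P}, the integral is $\int_J\cP_m\,\phi\,dx$.
\end{proof}

\begin{remark}
The proof shows that the right side of \eqref{assoc} vanishes outside the closure of $J$. So $J$ cannot be enlarged. By \eqref{cosine}, $\la_t$ is bounded on the support of $K$. The observation after Theorem \ref{block} then gives a common interval $(1-\epsilon,1)$ on which all the iterates converge.
\end{remark}

\section{The bootstrap equation}

\begin{proof}[Proof of Theorem \ref{boot}]
Again it suffices to treat $\cP_m$ and $\cI_m$. Fix $\la_1,\dots,\la_4$. The octagons form a curve, parametrised by $l_s>0$ and also by $l_t>0$. Along it $\theta_s=0$, so $dx\ne0$ by Lemma \ref{energy}. By the collar lemma, $x\to0$ as $l_s\to0$ and $x\to1$ as $l_t\to0$. So $x$ maps this curve diffeomorphically onto $(0,1)$.

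By \eqref{P} and Fourier inversion, $\int_\R\cP_m\,dr_s$ is $2\pi\la_s^{-1}H^me^{\cE_s}$ times the delta function at the modulus of $Q_s(\la_s,0)$. Integrating over $\la_s$, we find that the left side of the theorem is
\begin{equation}\label{corr}
\mathcal G_m(x)=\frac{2}{\sqrt{D_{12s}D_{34s}}}\,\Big|\frac{d\chi_s}{dx}\Big|\,H^me^{\cE_s},
\end{equation}
evaluated at the octagon of modulus $x$. This function is real-analytic, and it has no zeros if $m=0$. The right side of the theorem is the same expression for the channel $t$. By Proposition \ref{cross} we have $\cE_s=\cE_t$, so it remains to compare the first two factors.

Write \eqref{cosine} as $\chi_t\sinh^2l_s-A=\sqrt{D_{12s}D_{34s}}\cos\theta_s$, where $A$ does not involve $\chi_t$. By Lemma \ref{gram},
\[
\sinh^2l_s\,\det G=(\chi_t\sinh^2l_s-A)^2-D_{12s}D_{34s}.
\]
So at an octagon $\pa\det G/\pa\chi_t=2\sqrt{D_{12s}D_{34s}}$. By symmetry, $\pa\det G/\pa\chi_s=2\sqrt{D_{23t}D_{14t}}$. Since $\det G=0$ along the curve,
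\[
\frac{d\chi_s}{\sqrt{D_{12s}D_{34s}}}=-\frac{d\chi_t}{\sqrt{D_{23t}D_{14t}}} .\qedhere
\]
\end{proof}

\begin{remark}
In a BMS$_3$ field theory, $W(-1)$ generates translations in a second coordinate $u$. The four-point function of primary fields is then
\[
\mathcal G_{1234}(x,u)=\sum_m\frac{u^m}{m!}\mathcal G_m(x)=\mathcal G_0(x)\,e^{uH(x)}.
\]
By Lemma \ref{reduce}(2), Theorem \ref{boot} says that $\mathcal G_{1234}(x,u)=\mathcal G_{3214}(1-x,-u)$. This is the crossing equation of \cite{BGZ}.
\end{remark}

\end{document}
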